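\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3cm,hmargin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\xc}{x_{\mathrm{cr}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rs}{\mathsf{s}}
\newcommand{\rj}{\mathsf{j}}
\newcommand{\rn}{\mathsf{n}}
\newcommand{\dr}{\mathfrak{a}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{\textsc{A sharp criterion for universality\\ in catalytic equations}}
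\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study non-linear equations with one catalytic variable whose right-hand side is an arbitrary power series with non-negative coefficients. For equations of any finite order, we prove that the solution has polynomial exponent $5/2$ if and only if an underlying random walk is centered and the root degree of an underlying random tree has a finite third moment. No smaller exponent is possible. This extends the theorem of Contat \& Curien, which concerns polynomial equations. We also identify the exponents produced by heavy tails. The criterion remains valid in infinite order under a second moment condition, and every entire equation satisfies it. The proofs use neither algebraicity nor analytic continuation in the size variable.
\end{abstract}

\section{Introduction}

\paragraph{Catalytic equations and the exponent $5/2$.}
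Many recursive decompositions, beginning with Tutte's decomposition of planar maps \cite{Tutte}, can only be written down after recording an auxiliary parameter. They lead to equations
\begin{equation}\label{eq:main}
F(x,y)=x\,Q\big(y,F,\Delta^{(1)}F,\Delta^{(2)}F,\dots\big),
\end{equation}
where $F=\sum_{p\geq0}W_p(x)y^p$ and $\Delta^{(s)}F=\sum_{p\geq s}W_p(x)y^{p-s}$. We always suppose that $Q(y,f_0,f_1,\dots)$ has non-negative coefficients. The equation has \textbf{finite order} if $Q$ only involves $y,f_0,\dots,f_\K$ for some $\K$. When $Q$ is a polynomial, $F$ is algebraic by a theorem of Bousquet-M\'elou \& Jehanne \cite{BMJ}. For non-linear polynomials satisfying natural irreducibility and aperiodicity conditions, the estimate
\begin{equation}\label{eq:52}
[x^n]W_0(x)\sim C\cdot \xc^{-n}\cdot n^{-5/2}
\end{equation}
was obtained by Drmota, Noy \& Yu \cite{DNY} for $\K=1$ (see also \cite{DS}), by Drmota \& Hainzl \cite{DH} for $\K=2$ under an additional hypothesis, and by Contat \& Curien \cite{CC} for every $\K$.

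In their last section, Contat \& Curien ask what happens when $Q$ is analytic or heavy-tailed. Their proof needs algebraicity to know in advance that the sequences involved obey power laws. Beyond polynomials, we are only aware of results on special families. The closest to ours is due to Chen \cite{Chen}, who solved a first-order model explicitly and found generic, dilute and dense phases. Boltzmann planar maps form another solvable family \cite{BDG,LGM}. Small perturbations of rational first-order equations are treated in \cite{DH26}. In this paper $Q$ is an \textbf{arbitrary power series}, and we decide exactly when \eqref{eq:52} holds.

\paragraph{Parking on trees and the criterion.}
Write
\[
Q=\sum_v w_v\,y^cf_{s_1}\cdots f_{s_k},\qquad v=(c;s_1,\dots,s_k),\qquad \deg v=c+k .
\]
As in \cite{CC}, a monomial $v$ is a type of vertex in a fully parked tree. Such a vertex receives $c$ cars and has $k$ children, and the edge to its $i$th child carries $s_i$ parking spots. We denote by $Q_s,Q_{ss'},\dots$ the derivatives of $Q$ with respect to $f_s,f_{s'},\dots$, and we define the \textbf{kernel} $\kappa$ by
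\[
xQ_s(y,F,\Delta^{(1)}F,\dots)=\sum_{j\geq0}A_{s,j}(x)y^j,\qquad \kappa(x,y)=\sum_{s,j\geq 0}A_{s,j}(x)y^{j-s}.
\]
Let $\xc$ be the radius of convergence of $W_0$. By Lemma \ref{lem:crit} there is a smallest $y_*>0$ such that $\kappa(\xc,y_*)\leq1$. Replacing $Q$ by $\xc Q(y_*y,(y_*^{-s}f_s)_{s\geq0})$ turns $F$ into $F(\xc x,y_*y)$, so we \textbf{normalize} the equation by $\xc=y_*=1$. We then put
\[
a_n=[x^n]W_0(x),\qquad \omega_s=\sum_{p\geq s}W_p(1),\qquad \mu(v)=w_v\,\omega_{s_1}\cdots\omega_{s_k},\qquad \nu(s,j)=A_{s,j}(1).
\]
Up to a constant factor, $\mu$ is the law of the type of the root in a critical Boltzmann tree. The measure $\nu$ has mass at most $1$. Let $(\rs,\rj)$ have law $\nu$, any missing mass being placed at $(0,+\infty)$. Along a branch followed towards the root, the flux of cars loses $\rs$ and then gains $\rj$ at each step. We call
\[
\dr=\E[\rj-\rs]
\]
the \textbf{drift} of the equation.

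Our standing assumptions $(*)$ are stated in Section \ref{sec:assumptions}. For equations of finite order they only ask for $\xc>0$ and for the branching and connectivity conditions of \cite{CC}. They imply (Lemma \ref{lem:period}) that $a_n$ decays exponentially outside a single residue class $n_*$ modulo a period $d\geq1$.

\begin{theorem}[Sharp criterion for the exponent $5/2$]\label{thm:main}
Let $Q$ be a power series with non-negative coefficients satisfying $(*)$.
\begin{enumerate}
\item[(i)] If $\dr=0$ and $\sum_v\mu(v)(\deg v)^3<\infty$, then there is $C\in(0,\infty)$ such that
\[
a_n\sim C\cdot n^{-5/2}\qquad\text{as }n\to\infty\text{ with }n\equiv n_*\ \mathrm{mod}\ d .
\]
\item[(ii)] In every other case, $\sum_{m\geq n}a_m=o(n^{-3/2})$.
\end{enumerate}
\end{theorem}

The conditions in (i) are therefore necessary and sufficient, and $5/2$ is the smallest possible exponent. They play the role that criticality and finite variance play for the exponent $3/2$ of simply generated trees \cite{Janson}. They are automatic when $Q$ is \textbf{entire}, meaning that $Q(R,R,R^2,R^3,\dots)<\infty$ for all $R>0$.

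\begin{corollary}[Entire equations]\label{cor:entire}
If $Q$ is entire, of finite or infinite order, and satisfies items 1--3 of $(*)$, then the conclusion of Theorem \ref{thm:main}(i) holds.
\end{corollary}

For polynomials this gives \cite[Theorem 1]{CC}, since the uniqueness of the dominant singularity assumed there forces $d=1$.

\paragraph{The other universality classes.}
Let $m_s=\sum_{p\geq s}(p-s)W_p(1)$. The mean flux leaving a root of type $v$ is
\[
\ell(v)=c+\sum_{i=1}^k m_{s_i}/\omega_{s_i}.
\]
In finite order it is comparable to $\deg v$. We write $\approx$ when the ratio of the two sides tends to a positive constant.

\begin{theorem}[Heavy tails]\label{thm:heavy}
Suppose that the equation has finite order and satisfies $(*)$. Then $\dr\leq0$ and $\sum_v\mu(v)\ell(v)^2<\infty$.
\begin{enumerate}
\item[(i)] (Dilute phase.) If $\dr=0$ and $\mu(\ell>u)\approx u^{-\gamma}$ as $u\to\infty$, then along $n\equiv n_*\ \mathrm{mod}\ d$,
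\[
a_n\approx\begin{cases}n^{-2-1/(\gamma-1)}&\text{if }2<\gamma<3,\\ n^{-5/2}(\log n)^{-1/2}&\text{if }\gamma=3,\\ n^{-5/2}&\text{if }\gamma>3.\end{cases}
\]
\item[(ii)] (Dense phase.) If $\dr<0$, then for every real $\gamma\geq2$,
\[
\sum_n n^\gamma a_n<\infty\quad\Longleftrightarrow\quad\sum_v\mu(v)\ell(v)^\gamma<\infty .
\]
In particular, if $\mu(\ell>u)\approx u^{-\gamma}$, the only possible exponent is $\gamma+1$.
\end{enumerate}
\end{theorem}

The names of the phases, the role of the third moment and the exponent $2+1/(\gamma-1)$ all appear in Chen's work \cite{Chen}. It concerns geometric offspring with one spot per vertex, assumes $\Delta$-analyticity in the non-generic cases, and leaves aside the asymptotics of the dense phase.

\paragraph{An approximate quadratic method.}
We borrow three ideas from \cite{CC}: the parking interpretation, the random walk (which we run in the opposite direction), and the selection of the largest child, used in Proposition \ref{prop:flux}. The rest of the argument is different. Let
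\[
r(t)=F(1,1-t)-\omega_0+m_0t
\]
and suppose that $\dr=0$. A Taylor expansion of \eqref{eq:main} shows that $r(t)^2/t^3$ has a positive limit, which is finite exactly when the third moment is. We then show that, to leading order near $(1,1)$, the difference $F(1,y)-F(x,y)$ solves a quadratic equation. As in the quadratic method of Tutte and Brown \cite{Brown}, the discriminant must have a double zero. This identifies the singular part of $W_0$ as a \textbf{Legendre transform}: for some $c_2>0$,
\[
W_0\Big(\frac1{1+\eps}\Big)-W_0(1)+\eps W_0'(1)\ \approx\ \max_{0\leq t\leq1}\big(c_2\,\eps t-r(t)^2\big)\qquad\text{as }\eps\to0 .
\]
No regularity of the weights is needed for this formula. To reach the individual coefficients, we bound the third derivative of $W_0$ inside the unit disk, where oscillations act on the walk as an additional killing.

\section*{Table of notation}
\begin{tabular}{ll}
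$\lesssim$, $\asymp$ & inequality, resp.\ two-sided inequality, up to positive constants\\
$\preceq$ & coefficientwise inequality of power series\\
$\|V\|$, $\langle\varphi,V\rangle$, $\hat V(y)$ & $\sum_p|V_p|$, \ $\sum_p\varphi(p)V_p$, \ $\sum_pV_py^p$\\
$W(x)$, $W$, $W_{p,n}$ & the sequence $(W_p(x))_{p\geq0}$, its value at $x=1$, and $[x^n]W_p(x)$\\
$\dot W,\ddot W,\dddot W$ & successive images under $x\partial_x$ (at $x=1$ unless otherwise stated)\\
$\bo$, $\bfm$ & $(1,\omega_0,\omega_1,\dots)$ and $(1,m_0,m_1,\dots)$, in the coordinates $(y,f_0,f_1,\dots)$\\
$D^kQ[\,\cdot\,]$ & $k$th differential of $Q$ (at $\bo$ unless otherwise stated)\\
$\partial$ & the operator $\partial_y+\sum_s\partial_{f_s}$\\
$B_s$, $B$ & $\sum_{s'}Q_{ss'}(\bo)$ and $\sum_sB_s$\\
$(S_n)$, $\tau$, $G$ & the random walk, its killing time and its Green function
\end{tabular}

\section{From the equation to a killed random walk}

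\subsection{Parking model and standing assumptions}\label{sec:assumptions}
Consider a finite plane tree whose vertices have types. A vertex of type $(c;s_1,\dots,s_k)$ whose children have fluxes $p_1,\dots,p_k$ has \textbf{flux} $c+\sum_i(p_i-s_i)$. The tree is \textbf{fully parked} if $p_i\geq s_i$ on every edge. Give weight $xw_v$ to each vertex of type $v$. Decomposing at the root shows that $W_p(x)$ is the total weight of fully parked trees with root flux $p$. We abbreviate \eqref{eq:main} as $W(x)=x\Phi(W(x))$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Standing assumptions $(*)$:}
\begin{enumerate}
\item \emph{(Non-degeneracy)} We have $\xc>0$, and none of the series $W_p(x)$ is zero.
\item \emph{(Branching)} Some monomial of $Q$ has $k\geq2$.
\item \emph{(Connectivity)} Some monomial of $Q$ has $c=0$ and contains a variable $f_\sigma$ with $\sigma\geq1$.
\item \emph{(Light spots; void in finite order)} After normalization, there is $\K$ such that
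\[
\sum_{s>\K}\big(s^2Q_s+s\,\partial Q_s+\partial^2Q_s\big)(\bo)<\infty .
\]
\end{enumerate}
\end{minipage}}
\medskip

Item 4 gives $\E[\rs^2]<\infty$, so that $\dr\in(-\infty,+\infty]$ is well defined. We show in Section \ref{sec:comments} that it cannot be removed. Let $p_0$ be the smallest index $s_i$ occurring in a monomial with $k\geq2$. We may and do assume that $\K\geq p_0$.

\begin{example}[Boltzmann maps]
Tutte's equation for bipartite planar maps with weight $q_k$ per face of degree $2k$ corresponds to $Q=(1+yf_0)^2+\sum_{k\geq1}q_kf_{k-1}$. It has infinite order as soon as face degrees are unbounded.
\end{example}

\begin{example}[All phases occur]
Let $Q=P(y)+f_1^2$, where $P$ has positive coefficients. Suppose that $2P'$ is the generating function of a random variable $Y$ with $\E[Y]\leq1$ and $\P(Y=k)\approx k^{-\gamma}$, where $\gamma>2$. The quadratic method gives $W_0=xP(U)-U^2/(4x)$ with $U=2x^2P'(U)$. It follows that $\xc=y_*=1$, that $\dr=-\sqrt{1-\E[Y]}$, and that $\mu(\ell>u)\approx u^{-\gamma}$.
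\end{example}

\subsection{The critical point and the period}
The matrix $M_x=xD\Phi(W(x))$ and its Green function are
\[
M_x(p,q)=\sum_{s\leq q}A_{s,p-q+s}(x),\qquad G_x=\sum_{n\geq0}M_x^n ,
\]
where $A_{s,j}=0$ for $j<0$. Thus $G_x(p,q)$ counts paths from $q$ to $p$ in which a step $(s,j)$ has weight $A_{s,j}(x)$, has increment $j-s$, and may only be taken from a position at least $s$. (See \cite{BD} for this reading of linear catalytic equations.) The series $G_x(p,q)W_q(x)$ counts trees with root flux $p$ and a marked vertex of flux $q$. This gives the first of the following identities of power series in $x$, and the other two follow by differentiation:
\begin{equation}\label{eq:der}
\begin{aligned}
\dot W&=G_xW,\qquad \ddot W=G_x\big(2\dot W-W+xD^2\Phi[\dot W,\dot W]\big),\\
\dddot W&=G_x\big(3\ddot W-3\dot W+W+3xD^2\Phi[\dot W,\ddot W]+xD^3\Phi[\dot W,\dot W,\dot W]\big).
\end{aligned}
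\end{equation}
Connectivity gives $A_{\sigma,0}\neq0$. A monomial with $k\geq2$ and $s_1=p_0$ gives a non-zero series $\varpi(x)\succeq0$ such that
\begin{equation}\label{eq:up}
A_{p_0,c+j}(x)\succeq\varpi(x) W_{s_2+j}(x),\qquad A_{s_2,c+j}(x)\succeq\varpi(x) W_{p_0+j}(x)\qquad\text{for all }j\geq0 .
\end{equation}
By taking one suitable upward step followed by steps $(\sigma,0)$, we see that
\begin{equation}\label{eq:irr}
\text{every }p\geq0\text{ can be reached from every }q\geq p_0\text{ by a non-empty path.}
\end{equation}

Once the equation is normalized, let $(\rs_n,\rj_n)_{n\geq 1}$ be independent copies of $(\rs,\rj)$. Under $\P_q$ we set
\[
S_n=q+\sum_{i=1}^n(\rj_i-\rs_i),\qquad\tau=\inf\{n\geq1:\rs_n>S_{n-1}\}.
\]
We write $\P_W=\sum_qW_q\P_q$, $M=M_1$ and $G=G_1$. Then
\[
G(p,q)=\E_q\big[\#\{n<\tau:S_n=p\}\big]\leq G(p,p),\qquad M^*\varphi(q)=\E[\varphi(q-\rs+\rj);\rs\leq q].
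\]

\begin{lemma}[The critical point]\label{lem:crit}
Under items 1--3 of $(*)$, we have $\xc<\infty$ and the set $\{y>0:\kappa(\xc,y)\leq1\}$ is compact and non-empty. After normalization, $\|W\|<\infty$ and
\begin{equation}\label{eq:green}
G(p,q)\lesssim1+\min(p,q).
\end{equation}
If $Q$ has finite order or is entire, then $\dr\leq0$.
\end{lemma}

\begin{proof}
Let $0<x<\xc$ and $p,q\geq p_0$. We have $G_x(0,q)W_q(x)\leq\dot W_0(x)<\infty$ and $M_x^n(0,p)G_x(p,q)\leq G_x(0,q)$ for all $n$. By \eqref{eq:irr}, $G_x(p,q)$ is finite, and hence so are all the $A_{s,j}(x)$.

Let $\kappa_N$ be the kernel restricted to $s,j\leq N$. For large $N$ it contains powers of $y$ of both signs, so $\kappa_N(x,\cdot)$ attains a minimum $\lambda$ on $(0,\infty)$. Tilting the steps by the minimizer gives a centered walk $S'$ with bounded increments, started at $0$. By a cyclic shift,
\[
G_x(N,N)\geq\sum_{n\geq1}\lambda^n\,\P\big(S'_n=0,\ \min_{i\leq n}S'_i\geq0\big)\geq\sum_{n\geq1}\frac{\lambda^n}{n}\P(S'_n=0).
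\]
Since $S'$ is recurrent, $\lambda\leq1$. The compact sets $\{y:\kappa_N(x,y)\leq1\}$ are thus non-empty, and they decrease with $N$ and $x$. A point $y$ of their intersection satisfies $A_{\sigma,0}(x)\leq y^\sigma$ for all $x<\xc$, so $\xc<\infty$. By monotone convergence, the intersection is $\{y:\kappa(\xc,y)\leq1\}$.

We now normalize. Cut a non-negative path from $q$ to $p$ at the first time it reaches its minimum $i\in[0,\min(p,q)]$. The total weight of the first part is the probability that $i$ is a strict descending ladder height, which is at most $1$. By time reversal, the weight of the second part is the mean number of weak ascending ladder points at height $p-i$. This is bounded because $\P(\rj>\rs)>0$, and \eqref{eq:green} follows.

By \eqref{eq:up}, $\sum_{p\geq p_0}W_p<\infty$. In particular the sequence $\Phi(0)\leq W$ of leaf weights is summable. Marking a leaf gives $W\leq G\Phi(0)$, so $W_p$ is also finite for $p<p_0$.

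Finally, if $Q$ has finite order or is entire, $\kappa(1,\cdot)$ is finite and continuous on $(0,1]$. It exceeds $1$ on $(0,1)$ by the choice of $y_*$. Hence $\kappa(1,1)=1$, and the left derivative at $1$, which is $\dr$, is non-positive.
\end{proof}

\begin{center}\hrulefill\ \textit{From now on the equation is normalized and satisfies $(*)$.}\ \hrulefill\end{center}

By \eqref{eq:irr} and $G_x(\K,\K)W_\K(x)\preceq\dot W_\K(x)$, the series $W_\K(x)$ is not a monomial. We define the \textbf{period} $d$ as the largest integer such that its exponents lie in one class modulo $d$.

\begin{lemma}[Periodicity]\label{lem:period}
There is a class $n_*$ modulo $d$ outside which $a_n$ decays exponentially.
\end{lemma}

\begin{proof}
For $q\geq p_0$ we have $0\neq G_x(\K,q)W_q(x)\preceq\dot W_\K(x)$, so $W_q(x)$ is supported on one class $n_q$. In the same way, $G_x(p,q)$ is supported on $n_p-n_q$ for $p,q\geq p_0$. Since $0\neq G_x(p,q)\preceq G_x(p+1,q+1)$, the difference $n_{q+1}-n_q$ is constant, say $n_q\equiv n_*+\iota q$. Now $G_x(0,q)\preceq G_x(\K,q+\K)$ is supported on $-\iota q$. So every tree with root flux $0$ that contains a vertex of flux $q\geq p_0$ has size $n_*$ modulo $d$.

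The remaining trees have no branching vertex, by definition of $p_0$. They are paths, counted by the powers of a finite matrix whose entries are bounded by those of $M$. Since $G$ is finite, this matrix has spectral radius less than $1$.
\end{proof}

\subsection{Fluctuations of the walk}
Suppose that $\dr\leq0$. Then $\nu$ is a probability measure, $\E[\rj]<\infty$, and $\tau<\infty$ almost surely. By \eqref{eq:up} we have $0<m_s\leq m_0<\infty$. The chain rule gives $\E[\rj;\rs=s]=DQ_s[\bfm]$, so each $Q_{ss'}(\bo)$ is finite. Combining this with item 4 of $(*)$, and using \eqref{eq:der} and \eqref{eq:green} for the last bound, we get
\begin{equation}\label{eq:finite}
B<\infty,\qquad\E[\rs(\rs+\rj)]<\infty,\qquad\sup_p\dot W_p<\infty .
\end{equation}
In particular the function $e(q)=\E[q-\rs+\rj\,;\rs>q]$ is absolutely summable.

\begin{lemma}\label{lem:walk}
If $\dr\leq0$, then $G(0,q)$ tends to a limit $h\in(0,\infty)$ as $q\to\infty$. If $\dr=0$, then moreover $\|\dot W\|=\infty$ and $c_1:=m_0-\langle e,\dot W\rangle>0$.
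\end{lemma}

\begin{proof}
Run the walks from all starting points with the same steps, and let $X_q$ be the pair $(S_{\tau-1},\rs_\tau)$ for the walk started at $q$. If $X_q=(p,s)$ with $p+1<s$, then $X_{q+1}=(p+1,s)$. If $p+1=s$, the walk started at $q+1$ survives this step, lands at a position distributed as $\rj$ given $\rs=s$, and continues with fresh steps. Hence $(X_q)_{q\geq0}$ is a homogeneous Markov chain. Its laws are tight, since $\E[\rs^2]<\infty$ and
\[
\P(X_q=(p,s))=G(p,q)\P(\rs=s)\lesssim(1+p)\P(\rs=s)\qquad\text{for }p<s .
\]
By \eqref{eq:irr}, from any state the chain can reach $o=(0,\sigma)$ in exactly $n$ steps for all large $n$. By tightness, almost surely some state is visited infinitely often, and then so is $o$. Thus $o$ is recurrent, aperiodic and almost surely reached. Tightness excludes null recurrence. Therefore $\P(X_q=o)=G(0,q)\P(\rs=\sigma)$ has a positive limit.

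Let now $\dr=0$. By \eqref{eq:green}, \eqref{eq:finite} and dominated convergence,
\[
\E_q|S_\tau|\leq\sum_pG(p,q)\,\E[\rs+\rj;\rs>p]=o(q).
\]
Put $H(q)=q-\E_q[S_\tau]$, so that $H(q)\sim q$. Optional stopping gives $H(q)=\lim_n\E_q[S_n;\tau>n]\geq0$. As $\E_q[S_\tau]=\sum_pG(p,q)e(p)$, we get $c_1=\langle H,W\rangle>0$. By Wald's identity, $\E_q[\tau]=\infty$ whenever $H(q)>0$. Hence $\|\dot W\|=\E_W[\tau]=\infty$.
\end{proof}

\section{The flux at criticality}
In this section we study $F(1,y)$ near $y=1$ when $\dr\leq0$. Throughout, $y=1-t$ with $t\in(0,1]$. We set
\[
\phi_t(p)=y^p-1+tp,\qquad\delta_s=\omega_s-\Delta^{(s)}F(1,y),\qquad r_s=tm_s-\delta_s=\sum_{p\geq s}W_p\,\phi_t(p-s),
\]
so that $0\leq r_s\leq r_0=r(t)$. We also put $\bd=(t,\delta_0,\delta_1,\dots)$ and $\bfr=t\bfm-\bd=(0,r_0,r_1,\dots)$. Direct computation gives
\begin{equation}\label{eq:series}
\frac{\delta_s}{t}=\sum_{p\geq0}\omega_{s+p+1}y^p,\qquad\frac{r}{t^2}=\sum_{p\geq0}m_{p+1}y^p,\qquad r-r_s=t\sum_{i=1}^s\delta_i .
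\end{equation}
As $t\downarrow0$, the ratio $r/t$ decreases to $0$. The ratio $r/t^2$ increases, and it stays bounded if and only if $\sum_pp^2W_p<\infty$. Note also that $\phi_t(p)\asymp\min(tp,t^2p^2)$ for $p\geq2$.

\subsection{A third-order identity}
Introduce the Taylor remainder
\begin{equation}\label{eq:T}
T(t)=\int_0^1\frac{(1-\theta)^2}{2}\,D^3Q(\bo-\theta\bd)[\bd,\bd,\bd]\,\mathrm d\theta .
\end{equation}
The coordinates of $\bo-\theta\bd$ and of $\bd/t$ are power series in $y$ with non-negative coefficients. Hence so is $T/t^3$, and
\begin{equation}\label{eq:Tmono}
T(t)/t^3\ \uparrow\ \tfrac16D^3Q[\bfm,\bfm,\bfm]\qquad\text{as }t\downarrow0 .
\end{equation}
The vectors $\bfm$ and $\bo$ are bounded and have positive coordinates. By item 4 of $(*)$, the quantities $D^3Q[\bfm,\bfm,\bfm]$, $\partial^3Q(\bo)$ and $D^3Q[\bo,\bo,\bo]$ are therefore simultaneously finite. So the limit in \eqref{eq:Tmono} is finite if and only if $\sum_v\mu(v)(\deg v)^3<\infty$.

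\begin{lemma}\label{lem:identity}
If $\dr\leq0$, then $D^2Q[\bfm,\bfm]<\infty$ and
\begin{equation}\label{eq:identity}
\tfrac12D^2Q[\bfr,\bfr]-\dr\,t\,r=T-t^2\sum_{i\geq1}g_i\delta_i,
\end{equation}
where $g_i=\E[\rj-\rs+i-1\,;\rs\geq i]$ satisfies $\sum_i|g_i|<\infty$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:main} gives $Q(\bo)=\omega_0$ and $Q(\bo-\bd)=\omega_0-\delta_0$. Its derivative at $y=1$ gives $DQ[\bfm]=m_0$. Since $DQ[\bfr]=\E[r_\rs]$, Taylor's formula yields
\begin{equation}\label{eq:second}
\int_0^1(1-\theta)D^2Q(\bo-\theta\bd)[\bd,\bd]\,\mathrm d\theta=\E[r-r_\rs]=t^2\,\E\Big[\sum_{i=1}^\rs m_i\Big]-t\,\E\Big[\sum_{i=1}^\rs r_i\Big].
\end{equation}
Divide by $t^2$ and let $t\downarrow0$. By monotone convergence, $\frac12D^2Q[\bfm,\bfm]=\E[\sum_{i=1}^\rs m_i]<\infty$. Expanding one order further, the left-hand side of \eqref{eq:second} equals
\[
\tfrac12D^2Q[\bd,\bd]-T=\tfrac{t^2}2D^2Q[\bfm,\bfm]-t\,\E[\rj\, r_\rs]+\tfrac12D^2Q[\bfr,\bfr]-T .
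\]
The terms in $t^2$ cancel, leaving $\frac12D^2Q[\bfr,\bfr]=T+t\,\E[\rj\,r_\rs-\sum_{i=1}^\rs r_i]$. Substituting the last formula of \eqref{eq:series} gives \eqref{eq:identity}. Finally, $\sum_i|g_i|\leq\E[\rs(\rs+\rj)]$.
\end{proof}

\subsection{The centered case}
Put $c_3=\sum_ig_im_i$. The main point of the next proposition is that $T(t)$ and $c_3t^3$ cannot cancel at leading order.

\begin{proposition}\label{prop:flux}
If $\dr=0$, then $\frac B2r(t)^2\sim T(t)-c_3t^3$ as $t\to0$. The ratio $r(t)^2/t^3$ has a limit in $(0,\infty]$, which is finite if and only if $\sum_v\mu(v)(\deg v)^3<\infty$.
\end{proposition}

\begin{proof}
Since $\delta_i=tm_i-r_i$, Lemma \ref{lem:identity} gives
\begin{equation}\label{eq:centered}
\tfrac B2r^2\geq\tfrac12D^2Q[\bfr,\bfr]=T-c_3t^3+O(t^2r).
\end{equation}
We claim that $r/t^2\to\infty$. Suppose not, so that $\sum_pp^2W_p<\infty$. Then $T=O(t^3)$ by \eqref{eq:centered}, and hence $\partial^3Q(\bo)<\infty$. Differentiating $\sum_sQ_s(y,F,\dots)$ twice at $y=1$ then shows that $\E[\rj^2]<\infty$.

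At most one child of the root can supply more than half of the flux of the root. Writing $\xi=\rj-\rs$, we deduce that for every $\varphi\geq0$,
\begin{equation}\label{eq:largest}
\langle\varphi,W\rangle\geq\sum_qW_q\,\E[\varphi(q+\xi)\,;\rs+\rj<q].
\end{equation}
Take $\varphi(q)=((q-A)_+)^2$, for which the left-hand side is finite. For $q\geq A$ we have $\varphi(q+\xi)\geq\varphi(q)+2(q-A)\xi+\xi_+^2$. Since $\E[\xi]=0$, this gives
\[
\E[\varphi(q+\xi);\rs+\rj<q]-\varphi(q)\geq\E[\xi_+^2;\rs+\rj<q]-3\,\E[(\rs+\rj)^2;\rs+\rj\geq q].
\]
If $A$ is large, the right-hand side is positive for all $q\geq A$. For $q<A$ the left-hand side is non-negative. This contradicts \eqref{eq:largest} and proves the claim.

By the claim and \eqref{eq:series}, $r_s/r\to1$ for each $s$, so $D^2Q[\bfr,\bfr]\sim Br^2$. Also $t^2r=o(r^2)$, and the first assertion follows from \eqref{eq:centered}. In particular $T/t^3-c_3$ is positive for small $t$. It increases as $t\downarrow0$ by \eqref{eq:Tmono}, so its limit is positive.
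\end{proof}

We now compute the effect of one step of the walk on the test function $u_t(q)=1-y^q$.

\begin{lemma}\label{lem:step}
If $\dr=0$, then $\E[\phi_t(\rj)]\sim Br(t)$ as $t\to0$, and
\[
u_t(q)-M^*u_t(q)=t\,e(q)+Br(t)\big(y^q+\rho_t(q)\big),
\]
where $\rho_t(q)$ is uniformly bounded for small $t$ and tends to $0$ as $(t,q)\to(0,\infty)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:flux}, $t^2=o(r)$ and $T/t\lesssim r^2/t=o(r)$. Put $\psi_s=\E[\phi_t(\rj);\rs=s]$. Then
\[
\psi_s=Q_s(\bo-\bd)-Q_s(\bo)+tDQ_s[\bfm]=DQ_s[\bfr]+U_s,
\]
where $U_s=\int_0^1(1-\theta)D^2Q_s(\bo-\theta\bd)[\bd,\bd]\,\mathrm d\theta$. Item 4 of $(*)$ gives $\sum_{s>\K}U_s=O(t^2)$. For $s\leq\K$ we have $\delta_s\asymp t$, and
\[
\delta_sU_s\leq\int_0^1D^3Q(\bo-\theta\bd)[\bd,\bd,\bd]\,\mathrm d\theta\lesssim T
\]
because the integrand is non-increasing in $\theta$. Thus $\sum_sU_s=o(r)$. By dominated convergence,
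\begin{equation}\label{eq:psi}
\sum_s|\psi_s/r-B_s|\longrightarrow0 .
\end{equation}
This proves the first assertion.

Since $u_t(q)=tq-\phi_t(q)$ and $\dr=0$, we have $u_t-M^*u_t=te+M^*\phi_t-\phi_t$. With $p=(q-s)_+$, we use the identities
\[
\phi_t(p+j)=y^p\phi_t(j)+\phi_t(p)+tj\,u_t(p),\qquad\phi_t(q)-\phi_t(p)=t\sum_{i=1}^su_t((q-i)_+).
\]
As $\phi_t(0)=u_t(0)=0$, they give
\[
M^*\phi_t(q)-\phi_t(q)=\sum_{s\leq q}y^{q-s}\psi_s+t\,\E\Big[\rj\,u_t((q-\rs)_+)-\sum_{i=1}^\rs u_t((q-i)_+)\Big].
\]
The last expectation would vanish if $u_t$ were evaluated at $q$ everywhere. Since $u_t$ is $t$-Lipschitz, the last term is at most $t^2\E[\rs(\rs+\rj)]=o(r)$ in absolute value. We conclude with \eqref{eq:psi}.
\end{proof}

\section{The singularity via an approximate quadratic method}
In this section $\dr=0$, and we approach the critical point along the real axis. For $\eps\in(0,1]$ put
\[
x=\frac1{1+\eps},\qquad Z=W-W(x),\qquad z=\|Z\|,\qquad\mathcal E(\eps)=\eps\dot W-Z .
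\]
Uniformly in $p$ and $\eps$,
\begin{equation}\label{eq:E}
\mathcal E_p(\eps)=\sum_nW_{p,n}\big((1+\eps)^{-n}-1+n\eps\big)\asymp\sum_nW_{p,n}\min(n\eps,n^2\eps^2).
\end{equation}
Set $c_2=2c_1/B$ and
\[
\Lambda(\eps)=\max_{0\leq t\leq1}\big(c_2\,\eps t-r(t)^2\big).
\]
The maximizer $t_\eps$ is positive and tends to $0$ with $\eps$, so $c_2\eps=2r(t_\eps)r'(t_\eps)$ for small $\eps$. The monotonicity of $r/t$ and of $r/t^2$ gives $r\leq tr'\leq2r$. Hence
\begin{equation}\label{eq:scales}
\Lambda(\eps)\asymp\eps\,t_\eps\asymp r(t_\eps)^2 .
\end{equation}

\begin{proposition}[The Legendre formula]\label{prop:legendre}
As $\eps\to0$,
\[
z^2\sim\Lambda(\eps),\qquad\hat Z(1-t_\eps)\sim r(t_\eps),\qquad\mathcal E_0(\eps)\sim\frac{hB}{2}\Lambda(\eps).
\]
\end{proposition}

\begin{proof}
We have $z\to0$, $0\leq Z_p\leq\eps\dot W_p$ and $Z_p/\eps\to\dot W_p$. By \eqref{eq:finite} and Lemma \ref{lem:walk},
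\begin{equation}\label{eq:spread}
\sup_pZ_p=O(\eps),\qquad\eps=o(z).
\end{equation}

\textsc{The non-linear term.} Let
\[
R=\Phi(W-Z)-\Phi(W)+MZ=\int_0^1(1-\theta)D^2\Phi(W-\theta Z)[Z,Z]\,\mathrm d\theta\ \geq0 .
\]
Since $\Phi(W-Z)=(1+\eps)W(x)$, we have
\begin{equation}\label{eq:R}
R=\eps W(x)-(1-M)Z .
\end{equation}
The generating function of $D^2\Phi(W-\theta Z)[Z,Z]$ is $\sum_{s,s'}Q_{ss'}(\cdot)\,\Delta^{(s)}\hat Z\,\Delta^{(s')}\hat Z$. Here the argument of $Q_{ss'}$ is bounded by $\bo$ and tends to $\bo$ as $(t,\eps)\to0$. Moreover $\Delta^{(s)}\hat Z(y)\leq z$, and $\Delta^{(s)}\hat Z(y)=\hat Z(y)+o(z)$ for fixed $s$ by \eqref{eq:spread}. Dominated convergence gives the first two of the following estimates, and \eqref{eq:spread} gives the third:
\begin{equation}\label{eq:Rhat}
\hat R(y)=\tfrac B2\hat Z(y)^2+o(z^2),\qquad\|R\|\sim\tfrac B2z^2,\qquad R_p\lesssim(p+1)\eps^2 .
\end{equation}

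\textsc{The quadratic equation.} Test \eqref{eq:R} against $u_t$. As $(t,\eps)\to0$, dominated convergence and \eqref{eq:spread} give
\[
\langle u_t,W(x)\rangle\sim tm_0,\qquad\langle e,Z\rangle=\eps\langle e,\dot W\rangle+o(\eps),\qquad\langle\rho_t,Z\rangle=o(z).
\]
Lemma \ref{lem:step} and \eqref{eq:Rhat} therefore yield
\[
\tfrac B2\big(z^2-\hat Z(y)^2\big)=c_1\eps t-Br\hat Z(y)+o(z^2+rz+\eps t).
\]
Completing the square, we obtain, as $(t,\eps)\to0$ in any manner,
\begin{equation}\label{eq:square}
\big(\hat Z(1-t)-r(t)\big)^2=z^2-\big(c_2\eps t-r(t)^2\big)+o\big(z^2+r(t)^2+\eps t\big).
\end{equation}

\textsc{The double zero.} The left-hand side of \eqref{eq:square} is non-negative. Taking $t=t_\eps$ and using \eqref{eq:scales}, we get $z^2\geq(1-o(1))\Lambda(\eps)$. On the other hand, $\hat Z(1-t)$ decreases from $z$ while $r(t)$ increases from $0$. So the left-hand side vanishes at some point $t^*$, which tends to $0$ with $\eps$. There $r(t^*)\leq z$, so \eqref{eq:square} first gives $\eps t^*=O(z^2)$, and then
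\[
(1+o(1))z^2=c_2\eps t^*-r(t^*)^2\leq\Lambda(\eps).
\]
Thus $z^2\sim\Lambda(\eps)$. Returning to \eqref{eq:square} with $t=t_\eps$ gives the second assertion.

Finally, $M^nZ\to0$ because $\tau<\infty$ almost surely. We may thus apply $G$ to \eqref{eq:R}, and we find
\begin{equation}\label{eq:EG}
\mathcal E(\eps)=G(R+\eps Z).
\end{equation}
Now $\eps z=o(z^2)$, $R_p=o(z^2)$ for fixed $p$, and $G(0,q)\to h$. Hence $\mathcal E_0(\eps)\sim h\|R\|$.
\end{proof}

\section{From the real axis to the coefficients}
In this section we suppose that $\dr=0$ and that $r^2$ is \textbf{regularly varying} at $0$ with index $\gamma\in(2,3]$. We refer to \cite{BGT} for standard facts on regular variation. Since $r^2$ is convex, the monotone density theorem gives $t(r^2)'\sim\gamma r^2$. Hence $t_\eps$ is regularly varying with index $1/(\gamma-1)$, and
\begin{equation}\label{eq:RV}
\Lambda(\eps)\sim(\gamma-1)r(t_\eps)^2\quad\text{is regularly varying with index }\ \beta=\frac\gamma{\gamma-1}\in[\tfrac32,2).
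\end{equation}

\subsection{Oscillations act as a killing}
For complex $x$ with $|x|\leq1$, set $\zeta(x)=\sum_{p\geq\K}\big(W_p-|W_p(x)|\big)$.

\begin{lemma}\label{lem:zeta}
As $x\to1$ in the closed unit disk, $\zeta(x)\gtrsim\sqrt{\Lambda(|1-x|)}$.
\end{lemma}

\begin{proof}
Let $\theta=|\arg x|$. If $\theta\leq1-|x|$, the bound follows from $|W_p(x)|\leq W_p(|x|)$, Proposition \ref{prop:legendre} and \eqref{eq:spread}. So we suppose that $\theta>1-|x|$, in which case $\theta\asymp|1-x|$.

We first estimate $\mathcal E_p$ uniformly in $p$. By \eqref{eq:Rhat}, \eqref{eq:RV} and Proposition \ref{prop:legendre},
\[
\hat R(1-t_\eps)/\|R\|\longrightarrow1/(\gamma-1)<1 .
\]
Hence there is $\eta>0$ such that $\sum_{q\geq2\eta/t_\eps}R_q\gtrsim\Lambda(\eps)$. By translation, the probability that the walk started at $q\geq p$ visits $p$ before $\tau$ is at least $G(0,q-p)/G(0,0)$. Thus $G(p,q)\gtrsim G(p,p)$ when $q-p$ is large. For small $\eps$, formula \eqref{eq:EG} now gives
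\begin{equation}\label{eq:Ep}
\mathcal E_p(\eps)\lesssim G(p,p)\Lambda(\eps)\ \text{ for all }p,\qquad\mathcal E_p(\eps)\gtrsim G(p,p)\Lambda(\eps)\ \text{ for }p\leq\eta/t_\eps .
\end{equation}
In \eqref{eq:E}, the terms with $n\leq1/(A\eps)$ contribute $O(A^{-2}\mathcal E_p(A\eps))$, and those with $n\geq A/\eps$ contribute $O(A\,\mathcal E_p(\eps/A))$. Since $1<\beta<2$, we can fix $A$ so large that \eqref{eq:Ep} implies, for small $\eps$,
\[
\sum_{1/(A\eps)\leq n\leq A/\eps}W_{p,n}\gtrsim G(p,p)\Lambda(\eps)\qquad\text{for }p\leq\eta/t_\eps .
\]
Apply this with $\eps=A\theta$ and with $\eps=2A^3\theta$. In the first window $n\theta\in[A^{-2},1]$, and in the second $n'\theta\in[A^{-4}/2,A^{-2}/2]$. For such $n$ and $n'$, the modulus $|x^n+x^{n'}|$ is bounded away from $2$. Pairing equal masses from the two windows, we obtain
\begin{equation}\label{eq:loss}
W_p-|W_p(x)|\gtrsim G(p,p)\Lambda(\theta)\qquad\text{for }p\leq L,
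\end{equation}
for some $L\asymp1/t_\theta$.

It remains to sum over $p$. With $\xi=\rj-\rs$, Lemma \ref{lem:step} gives $\E[\min(\xi^2/L^2,|\xi|/L)]\lesssim r(1/L)$. Split $\xi$ according to whether $|\xi|\leq L$, and center both parts. Kolmogorov's inequality for the first part and Markov's inequality for the second give
\[
\P\big(\max_{n\leq N}|S_n-S_0|\geq L/5\big)\lesssim N\,r(1/L).
\]
We also have $\P(\rs>L/4)\lesssim L^{-2}\lesssim r(1/L)$. So, with probability at least $1/2$, the walk started at $q=\lceil L/2\rceil$ survives and stays in $[L/4,L]$ for a time of order $1/r(1/L)$. By \eqref{eq:scales},
\[
\sum_{L/4\leq p\leq L}G(p,p)\geq\sum_{L/4\leq p\leq L}G(p,q)\gtrsim\frac1{r(1/L)}\asymp\Lambda(\theta)^{-1/2}.
\]
Summing \eqref{eq:loss} over this range proves the lemma.
\end{proof}

\begin{lemma}\label{lem:third}
In the sector $\{|x|<1,\ |\arg x|\leq\pi/d\}$, the function $\dddot W_0(x)$ is bounded outside any neighborhood of $1$. Near $1$ it satisfies
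\[
|\dddot W_0(x)|\lesssim\frac{\Lambda(|1-x|)}{|1-x|^3}.
\]
\end{lemma}

\begin{proof}
Write $\zeta=\zeta(x)$. Let $\tilde\omega_s=\sum_{p\geq s}|W_p(x)|\leq\omega_s$ and $\tilde{\bo}=(1,\tilde\omega_0,\tilde\omega_1,\dots)$. Then $\tilde\omega_s\leq\omega_s-\zeta$ for $s\leq\K$. Some monomial of $\sum_sQ_s$ contains $f_{p_0}$, so for some $\eta>0$,
\[
\sum_{s,j}|A_{s,j}(x)|\leq\sum_sQ_s(\tilde{\bo})\leq1-\eta\zeta .
\]
Hence $G_x$ has norm $O(1/\zeta)$ on $\ell^1$. The norm of $D^2\Phi(W(x))$ is at most $B$. By convexity, $\zeta\,Q_{ss's''}(\tilde{\bo})\leq Q_{ss'}(\bo)$ for $s''\leq\K$. With item 4 of $(*)$, this shows that $D^3\Phi(W(x))$ has norm $O(1/\zeta)$. Since $|G_x(0,q)|\leq G(0,0)$, we deduce from \eqref{eq:der} that
\begin{equation}\label{eq:third}
\|\ddot W(x)\|\lesssim\zeta^{-1}\big(1+\|\dot W(x)\|\big)^2,\qquad|\dddot W_0(x)|\lesssim\zeta^{-1}\big(1+\|\dot W(x)\|\big)^3 .
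\end{equation}
By the definition of $d$, we have $|W_\K(x)|<W_\K$ at every point $x\neq1$ of the closed sector. So $\zeta$ is bounded below away from $1$. As $\|\dot W(x)\|\lesssim1/\zeta$, the first assertion follows.

Near $1$ we need a better bound on $\|\dot W(x)\|$. For small $t$, let $\varsigma=\inf\{n:S_n>1/t\}$ and
\[
V_p=\E_W\big[\#\{n<\tau\wedge\varsigma:S_n=p\}\big].
\]
This sequence is supported on $[0,1/t]$, and $V_p\leq\dot W_p\lesssim1$. Optional stopping gives
\[
\langle u_t-M^*u_t,V\rangle+\E_W[u_t(S_\varsigma);\varsigma<\tau]=\langle u_t,W\rangle\leq tm_0 .
\]
On the support of $V$ we have $y^q\geq1/4$. By Lemma \ref{lem:step} and $r=o(t)$, the first term is at least $\frac B8r(t)\|V\|-O(t)$. Since $u_t(S_\varsigma)\geq1/2$, we get
\[
\|V\|\lesssim t/r(t),\qquad\P_W(\varsigma<\tau)\lesssim t .
\]
Now expand $\dot W(x)=G_xW(x)$ as a sum over paths. Bound the weights up to time $\varsigma$ by their values at $x=1$, and use the norm of $G_x$ afterwards. This gives $\|\dot W(x)\|\lesssim t/r(t)+t/\zeta$. Choose $t=t_\eps$ with $\eps=|1-x|$. Lemma \ref{lem:zeta} and \eqref{eq:scales} give $1+\|\dot W(x)\|\lesssim\sqrt{\Lambda(\eps)}/\eps$, and \eqref{eq:third} concludes the proof.
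\end{proof}

\subsection{Extraction of the coefficients}
\begin{proposition}\label{prop:local}
Under the assumptions of this section, as $n\to\infty$ with $n\equiv n_*\ \mathrm{mod}\ d$,
\[
a_n\sim\frac{d\,hB}{2\,\Gamma(-\beta)}\cdot\frac{\Lambda(1/n)}{n}.
\]
\end{proposition}

\begin{proof}
The functions
\[
\Psi_n(u)=\frac1{\Lambda(1/n)}\sum_ma_m\Big(\mathrm e^{-mu/n}-1+\frac{mu}n\Big)
\]
are holomorphic in $\{\mathrm{Re}\,u>0\}$. They are locally uniformly bounded there, by \eqref{eq:E} and Proposition \ref{prop:legendre}. For real $u>0$ they converge to $\frac{hB}2u^\beta$, by the same proposition and because $n^{-2}=o(\Lambda(1/n))$. By Vitali's theorem, they converge in the whole half-plane together with their derivatives. Thus
\[
\frac{\dddot W_0(\mathrm e^{-u/n})}{n^3\Lambda(1/n)}=-\Psi_n'''(u)\longrightarrow\frac{hB}2\,\frac{\Gamma(3-\beta)}{\Gamma(-\beta)}\,u^{\beta-3}.
\]
By Lemma \ref{lem:period}, the part of $\dddot W_0$ supported outside the class $n_*$ is bounded in the unit disk. For $n\equiv n_*$, Cauchy's formula and rotational symmetry therefore give
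\[
n^3a_n=\frac d{2\pi\mathrm i\,n}\int_{1-\mathrm i\pi n/d}^{1+\mathrm i\pi n/d}\dddot W_0(\mathrm e^{-u/n})\,\mathrm e^u\,\mathrm du+O(1).
\]
Fix $\beta'\in(\beta,2)$. By Lemma \ref{lem:third} and Potter's bounds, the integrand is $O(n^3\Lambda(1/n)|u|^{\beta'-3})$. Dominated convergence applies, and we conclude with the formula $\frac1{2\pi\mathrm i}\int_{1-\mathrm i\infty}^{1+\mathrm i\infty}u^{\beta-3}\mathrm e^u\,\mathrm du=1/\Gamma(3-\beta)$.
\end{proof}

\section{The volume when the walk has a drift}
We use three classical results on random walks with independent and identically distributed increments.
\begin{enumerate}
\item[(F1)] If the increments have positive mean and their negative part has a finite second moment, then the overall minimum of the walk is integrable \cite{KW}. By truncation, the increments may have infinite mean or take the value $+\infty$.
\item[(F2)] If the increments have negative mean and a finite moment of order $b\geq1$, then the first strict descending ladder epoch has a finite moment of order $b$ \cite[Theorem 3.3.1]{Gut}. For our walk this gives $\E_q[\tau^b]\lesssim(1+q)^b$.
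\item[(F3)] For increments $X_i$, a stopping time $N$ and $b\geq1$, we have $\E|X_1+\dots+X_N|^b\leq C_b\,\E|X_1|^b\,\E[N^b]$ \cite[Theorem 1.5.2]{Gut}.
\end{enumerate}

\subsection{Finiteness of the second moment}
\begin{proposition}\label{prop:drift}
If $\dr\neq0$, then $\sum_nn^2a_n<\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:der},
\begin{equation}\label{eq:ddot}
\sum_nn^2a_n\leq\sum_qG(0,q)\big(2\dot W_q+D^2\Phi[\dot W,\dot W]_q\big).
\end{equation}
If $\dr<0$, then $\|\dot W\|=\E_W[\tau]<\infty$ by (F2) and $m_0<\infty$. The right-hand side is then at most $G(0,0)(2\|\dot W\|+B\|\dot W\|^2)$.

Suppose that $\dr>0$, which can only happen in infinite order. The walk is transient, so $G$ and $\dot W$ are bounded. After a visit to $0$, the unkilled walk stays non-negative forever with positive probability. Hence $G(0,q)\lesssim\P_0(\min_nS_n=-q)$, and $\sum_q(1+q)G(0,q)<\infty$ by (F1). It thus suffices to show that $D^2\Phi[\dot W,\dot W]_q\lesssim1+q$. We have
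\[
D^2\Phi[\dot W,\dot W]_q\lesssim\sum_{s,s'}\Big(\sum_{i\leq q}[y^i]Q_{ss'}(y,F(1,y),\dots)\Big)\Big(\sum_{p=s}^{s+q}\dot W_p\Big).
\]
Let $q$ be large and $J=\E[\rj\wedge q]$. The walk with increments $\rj\wedge q-\rs$ has drift $\gtrsim J$. By Wald's identity it gains $2q$ in mean time $O(q/J)$. The original walk is at least as fast, and afterwards it never drops by $q$ with probability at least $1/2$. So it spends a mean time $O(q/J)$ in any interval of length $q$, and the second factor is $O(q/J)$.

For the first factor, the chain rule gives $W_{s'+1}[y^i]Q_{ss'}\leq(i+1)\nu(s,i+1)$. Hence the pairs $s,s'\leq\K$ contribute $O(J)$. The other pairs contribute $O(1)$ in total, by item 4 of $(*)$. The product is $O(q)$, as required.
\end{proof}

\subsection{Higher moments in the dense phase}
\begin{proposition}\label{prop:dense}
Suppose that the order is finite and that $\dr<0$. For $b\geq1$, we have $\sum_nn^{b+1}a_n<\infty$ if and only if $\sum_v\mu(v)(\deg v)^{b+1}<\infty$.
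\end{proposition}

\begin{proof}
\textsc{Necessity.} A tree with $n$ vertices and root flux $0$ has at most $\K n$ cars, so its degrees sum to at most $(\K+1)n$. Given that the root has type $v$, its flux tends to infinity in probability as $\deg v\to\infty$. Since $G(0,q)\to h$, the trees with root flux $0$ and a marked vertex of type $v$ have total weight at least $h\mu(v)/2$ when $\deg v$ is large. Hence $\sum_v\mu(v)(\deg v)^{b+1}\lesssim1+\sum_nn^{b+1}a_n$.

\smallskip
\textsc{Sufficiency: the flux.} Assume that $\sum_v\mu(v)(\deg v)^{b+1}<\infty$. We first show that $\sum_pp^bW_p<\infty$. This is known for $b=1$. For $1<b<2$, Lemma \ref{lem:identity} gives $r\lesssim T/t+t^2$. The Taylor remainder of each monomial is bounded by both its second-order and its third-order term, so
\[
T\lesssim\sum_v\mu(v)\min\big((t\deg v)^2,(t\deg v)^3\big).
\]
Thus $\int_0^1r(t)t^{-b-1}\mathrm dt<\infty$, which is equivalent to the claim.

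For $b\geq2$ we argue by induction and assume the claim for $b-1$. Let $\mathcal A$ be the algebra of series $\hat V(y)$ with finite norm $\sum_p(1+p)^{b-2}|V_p|$. By \eqref{eq:series}, the series $\delta_s/t$ and $r_s/t=m_s-\delta_s/t$ belong to $\mathcal A$. By Minkowski's and Jensen's inequalities, a product of $n$ probability generating functions with bounded moments of order $b-1$ has norm $O(n^{b-2})$. Applied to \eqref{eq:T}, this shows that $T/t^3$ has norm $\lesssim\sum_v\mu(v)(\deg v)^{b+1}$. Divide \eqref{eq:identity} by $t^3$, and use $(r-r_s)/t^2\in\mathcal A$. We find
\[
\frac r{t^2}\,\big(|\dr|+P(1)-P(y)\big)\in\mathcal A,\qquad\text{where }P(y)=\frac12\sum_sB_s\frac{\delta_s}t\succeq0 .
\]
The norm of $P^n$ is $O(n^{b-1}P(1)^n)$, so the second factor is inverted in $\mathcal A$ by a geometric series. Hence $r/t^2\in\mathcal A$, which is the claim by \eqref{eq:series}.

\smallskip
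\textsc{Sufficiency: the size.} Attach a size $\rn$ to each step, giving weight $[x^n]A_{s,j}(x)$ to the triple $(n,s,j)$. Under $\P_W$, give weight $W_{p,n}$ to $(N_0,S_0)=(n,p)$, and put $N_i=N_0+\rn_1+\dots+\rn_i$. The first identity in \eqref{eq:der} becomes
\begin{equation}\label{eq:sizes}
nW_{p,n}=\E_W\big[\#\{i<\tau:(N_i,S_i)=(n,p)\}\big].
\end{equation}
A step consists of a vertex, whose type $v$ has probability $O(\mu(v)\deg v)$, and of fewer than $\deg v$ independent subtrees. The law of the size and flux of each subtree is bounded by a constant times that of $(N_0,S_0)$. Write $|\cdot|_b$ for the $L^b$ norm. Minkowski's inequality gives $|\rj|_b<\infty$ and $|\rn\wedge A|_b\lesssim|N_0\wedge A|_b$, uniformly in $A\geq1$. By (F2), $|\tau|_b<\infty$ under $\P_W$. By (F3), $|N_\tau\wedge A|_b\lesssim|N_0\wedge A|_b$. Now \eqref{eq:sizes} and H\"older's inequality give
\[
|N_0\wedge A|_b^b\leq\E_W\big[\tau\,(N_\tau\wedge A)^{b-1}\big]\lesssim|N_0\wedge A|_b^{b-1}.
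\]
Letting $A\to\infty$, we see that $|N_0|_b$ and $|N_\tau|_b$ are finite. Each visit to $0$ is followed by killing with probability $\P(\rs\geq1)>0$. So \eqref{eq:sizes} yields $\sum_nn^{b+1}a_n\leq\E_W[N_\tau^b]/\P(\rs\geq1)<\infty$.
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (i), Proposition \ref{prop:flux} gives $r(t)^2\approx t^3$. Hence $\Lambda(\eps)\approx\eps^{3/2}$, and Proposition \ref{prop:local} gives the result.

If $\dr=0$ and the third moment is infinite, then $r(t)^2/t^3\to\infty$, so that $\Lambda(\eps)=o(\eps^{3/2})$. By \eqref{eq:E} and Proposition \ref{prop:legendre},
\[
\sum_{m\geq n}a_m\lesssim\mathcal E_0(1/n)=o(n^{-3/2}).
\]
If $\dr\neq0$, this sum is $o(n^{-2})$ by Proposition \ref{prop:drift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entire}]
The normalized series $Q$ is still entire, and $\bo$ is bounded. So item 4 of $(*)$ and the third moment condition hold. By Lemma \ref{lem:crit}, it remains to exclude $\dr<0$. Suppose that this holds, write $F(y)=F(1,y)$, and consider
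\[
P(y,f)=Q\Big(y,\Big(y^{-s}\big(f-\textstyle\sum_{p<s}W_py^p\big)\Big)_{s\geq0}\Big)-f .
\]
This function is analytic for $y\neq0$. For $0<y\leq1$ it satisfies $P(y,F(y))=0$ and $P_f(y,F(y))=\kappa(1,y)-1$. Since $F'(1)=m_0<\infty$, at the point $(1,\omega_0)$ we have
\[
P=P_f=P_y=0,\qquad P_{fy}+m_0P_{ff}=\dr .
\]
Thus $t^{-2}P(1-t,\omega_0-tV)$ is analytic near $(t,V)=(0,m_0)$, where its derivative in $V$ is $\dr\neq0$. It vanishes at $V=\delta_0/t$, which tends to $m_0$. By the implicit function theorem $F$ is analytic at $1$, and by Pringsheim's theorem its radius of convergence exceeds $1$. As $\dr<0$, there is $y_1>1$ with $F(y_1)<\infty$ and $\kappa(1,y_1)<1$.

It follows that $P(y_1,F(y_1)+\eta)<0$ for some $\eta>0$. Consider the sequences $U\geq W$ such that $\hat U(y_1)\leq F(y_1)+\eta$. For these,
\[
\widehat{\Phi(U)}(y_1)\leq F(y_1)+\eta+P(y_1,F(y_1)+\eta).
\]
So, for some $x>1$, this set of sequences is stable under the increasing map $x\Phi$. The iterates of this map started at $0$ converge to $W(x)$, and they are dominated by the iterates started at $W$. Hence $W_0(x)<\infty$, contradicting $\xc=1$.
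\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
The first assertions follow from Lemmas \ref{lem:crit} and \ref{lem:identity}, and (ii) is Proposition \ref{prop:dense}. In (i), the case $\gamma>3$ is covered by Theorem \ref{thm:main}. Suppose that $2<\gamma\leq3$, so that $T/t^3\to\infty$ and $r^2\approx T$ by Proposition \ref{prop:flux}.

The monomial $v$ evaluated at $\bo-\theta\bd$ equals $\mu(v)\prod_{i=1}^{\deg v}(1-\theta\pi_i)$, where each $\pi_i$ is $t$ or some $\delta_s/\omega_s$. The $\pi_i$ are all of order $t$, and their sum is $(1+o(1))t\ell(v)$. So the contribution of $v$ to $D^3Q(\bo-\theta\bd)[\bd,\bd,\bd]$ is
\[
(1+o(1))\,\mu(v)\,(t\ell(v))^3\,\mathrm e^{-(1+o(1))\theta t\ell(v)},
\]
uniformly in $\theta$ as $t\to0$ and $\deg v\to\infty$. Monomials of bounded degree contribute $O(t^3)=o(T)$. Let
\[
\chi(u)=\int_0^1\frac{(1-\theta)^2}2u^3\mathrm e^{-\theta u}\,\mathrm d\theta=1-u+\frac{u^2}2-\mathrm e^{-u}.
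\]
Since $\chi(u)\leq\chi(\lambda u)\leq\lambda^3\chi(u)$ for $\lambda\geq1$, we obtain
\[
T(t)\sim\sum_v\mu(v)\chi(t\ell(v))=\int_0^\infty\chi'(u)\,\mu(\ell>u/t)\,\mathrm du .
\]
We have $\chi'(u)\sim u^2/2$ at $0$ and $\chi'(u)\sim u$ at infinity. Hence $T\approx t^\gamma$ if $\gamma<3$, and $T\approx t^3\log(1/t)$ if $\gamma=3$. Accordingly $\Lambda(\eps)\approx\eps^{\gamma/(\gamma-1)}$ or $\Lambda(\eps)\approx\eps^{3/2}(\log(1/\eps))^{-1/2}$, and Proposition \ref{prop:local} concludes the proof.
\end{proof}

\section{Comments}\label{sec:comments}
\paragraph{The condition on spots cannot be removed.}
The following equation of infinite order satisfies both conditions of Theorem \ref{thm:main}(i), and $\rs$ has finite moments of every order below $2$. Nevertheless $\sum_nn^2a_n<\infty$.

Let $V^a_p=(p+1)^{-a}$, let $W=V^8/\|V^8\|$, and let $m$ be the mean of $W$. For small $\eta>0$, take
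\[
Q=\sum_pb_py^p+\eta(f_0^2+2mf_1)+\sum_s\alpha_sy^sf_s,\qquad\sum_{s\leq p}\alpha_s=1-2\eta(1+m)-\frac1{2(p+1)^2},
\]
where $b_p$ is chosen so that $W=\Phi(W)$, namely
\[
b_p=\frac{W_p}{2(p+1)^2}-\eta\big((W*W)_p-2W_p+2m(W_{p+1}-W_p)\big).
\]
By a second-order Taylor expansion, the last parenthesis is $O((p+1)^{-10})$. So $0<b_p\lesssim(p+1)^{-10}$ for small $\eta$.

The walk associated with $M=D\Phi(W)$ has step law of mass $1$ and is centered, so it is killed almost surely. The difference $Z=W-W(1)$ satisfies $0\leq Z\leq MZ$ by convexity, and hence vanishes. Jensen's inequality gives $\kappa(1,y)\geq1$, with equality only at $y=1$. By Lemma \ref{lem:crit}, $\xc=y_*=1$. Thus $\dr=0$, and the degree has a finite third moment under $\mu$.

However, for $a\in\{4,6\}$ and small $\eta$, the same expansion gives $(1-M)V^a\geq\frac14V^{a+2}$, whence $GV^{a+2}\leq4V^a$. By \eqref{eq:der}, $\dot W\lesssim V^6$, and then $\ddot W\lesssim V^4$. In particular $\sum_nn^2a_n<\infty$.

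\paragraph{What is left open.}
Theorem \ref{thm:main}(ii) bounds tail sums, which is enough for the criterion. We have not proved the pointwise bound $a_n=o(n^{-5/2})$ for irregular weights. In the dense phase we determine the exponent through moments, and an asymptotic equivalent for $a_n$ should require local regularity of the weights. Finally, we do not know whether $5/2$ remains the smallest possible exponent for equations of infinite order that violate item 4 of $(*)$.

\end{document}
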